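\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[small,compact]{titlesec}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\hT}{\widehat T}
\newcommand{\hl}{\widehat\lambda}
\newcommand{\hphi}{\widehat\phi}
\newcommand{\lo}{\lambda_\circ}
\newcommand{\head}[1]{\vspace{2mm}\noindent\textbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
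\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Exact minimax risk for learning kernels in operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-6mm}
Zhang, Wang and Lu found the minimax rates for learning a kernel in an operator when the spectrum of the normal operator decays polynomially or exponentially. Their estimator is built from the eigenfunctions of that operator. Under their fourth-moment condition and Gaussian noise, we determine the minimax risk up to a factor $1+o(1)$ for every spectrum: it is the minimax risk of an associated Gaussian sequence model. We also determine the cost of not knowing the input law. If the normal operator has finite trace, an estimator that knows neither its eigenvalues nor its eigenfunctions attains the exact risk. If the trace is infinite, no such estimator improves on zero in the worst case, at any sample size. For summable polynomial spectra, one estimator attains the exact constant for all smoothness levels and radii at once. For exponential spectra, the constant is replaced by a periodic function of the logarithm of the sample size.

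\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Integral, nonlocal and aggregation operators depend linearly on a kernel $\phi$. Identifying this kernel from independent input-output pairs $\{(u^m,f^m)\}_{m=1}^M$ leads to the model
\begin{equation}\label{eq:model}
f=R_\phi[u]+\varepsilon,\qquad\text{for instance}\quad R_\phi[u](x)=\int_{\mathcal S}\phi(s)\,g[u](x,s)\,ds .
\end{equation}
Its difficulty is governed by the compact normal operator $T$ on $L^2_\rho$, defined by $\ip{T\phi,\phi}=\E\|R_\phi[u]\|^2$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the positive eigenvalues of $T$. Zhang, Wang and Lu \cite[Theorems 3.4 and 4.1]{ZWL} study the spectral Sobolev class $H^\beta_\rho(L)=\{T^{\beta/2}h:\|h\|\le L\}$. They show that the minimax mean squared error has order
\[
M^{-\frac{2\beta r}{2\beta r+2r+1}}\ \text{ if }\lambda_k\asymp k^{-2r},\ r>\tfrac14,
\qquad\qquad
M^{-\frac{\beta}{\beta+1}}\ \text{ if }\lambda_k\asymp e^{-rk}.
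\]

Three questions remain. The upper and lower constants differ, so what is the actual risk? The spectrum is rarely known to follow either pattern, so what happens for other spectra? Their tamed least squares estimator uses the eigenpairs of $T$, which depend on the law of the input, so can this information be dispensed with? We answer all three.

\subsection{Main results}
Let $\sigma$ be the noise level, and put
\begin{equation}\label{eq:av}
\alpha_k=L^2\lambda_k^\beta,\qquad v_k=\frac{\sigma^2}{M\lambda_k}.
\end{equation}
Our benchmark $\sR_M$ is the minimax risk, over all estimators, for recovering $\theta$ from independent observations $y_k\sim N(\theta_k,v_k)$ under the constraint $\sum_k\theta_k^2/\alpha_k\le1$. Let $\calD(\lambda,\kappa)$ be the class of input laws with spectrum $\lambda=(\lambda_k)$ and fourth-moment constant $\kappa$ (Assumption \ref{as:model}). For $Q\in\calD(\lambda,\kappa)$, set
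\[
\MM_M(Q)=\inf_{\hphi}\sup_{\phi\in H^\beta_\rho(L)}\E\|\hphi-\phi\|^2,
\]
where the estimator may depend on $Q$.

\begin{theorem}[Exact minimax risk]\label{thm:main}
Let the noise be Gaussian, let $\beta,L,\sigma>0$, and let $\lambda$ be any positive nonincreasing sequence tending to zero.
\begin{itemize}
\item[(i)] Uniformly in $Q\in\calD(\lambda,\kappa)$, we have $\MM_M(Q)=(1+o(1))\,\sR_M$.
\item[(ii)] If $\sum_k\lambda_k<\infty$, an estimator $\hphi_M$ that uses only the data and $(\beta,L,\sigma)$ satisfies
\[
\sup_{Q\in\calD(\lambda,\kappa)}\ \sup_{\phi\in H^\beta_\rho(L)}\E\|\hphi_M-\phi\|^2=(1+o(1))\,\sR_M .
\]
\item[(iii)] If $\sum_k\lambda_k=\infty$, $\kappa\ge3$ and the output space is infinite-dimensional, then for every $M$,
\[
\inf_{\hphi}\ \sup_{Q\in\calD(\lambda,\kappa)}\ \sup_{\phi\in H^\beta_\rho(L)}\E\|\hphi-\phi\|^2=L^2\lambda_1^\beta .
\]
This is the maximal risk of the estimator $\hphi=0$.
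\end{itemize}
\end{theorem}

The integral models of \cite{ZWL} always have finite trace (Section \ref{sec:setting}), so they fall under (ii). In the two regimes of that paper the benchmark can be evaluated.

\begin{corollary}[Polynomial and exponential decay]\label{cor:const}
Let the noise be Gaussian and $Q\in\calD(\lambda,\kappa)$.
\begin{itemize}
\item If $\lambda_k\sim ak^{-2r}$ with $r>0$, then, with $s=\beta r$ and $d=2r+1$,
\[
\MM_M(Q)\sim\frac1d\left(\frac{\sigma^2s}{a(d+s)M}\right)^{\frac{2s}{d+2s}}\big(L^2a^\beta(d+2s)\big)^{\frac{d}{d+2s}} .
\]
\item If $\lambda_k\sim ae^{-rk}$ with $r>0$, then $M^{\frac\beta{\beta+1}}\MM_M(Q)=\Psi(\log M)+o(1)$. Here $\Psi$, given in \eqref{eq:Psi}, is positive, continuous and periodic with period $r(1+\beta)$. If $r\min(1,\beta)\ge4$, then $\Psi$ is not constant, so the normalized risk has no limit.
\end{itemize}
\end{corollary}

We also remove the dependence on $\beta$ and $L$ in these regimes. One explicit estimator, depending only on $\sigma$, has maximal risk $(1+o(1))\sR_M$ whenever $\lambda_k\asymp k^{-2r}$ with $r>1/2$. When $\lambda_k\asymp e^{-rk}$, it has maximal risk $O((\log M/M)^{\beta/(\beta+1)})$, and the logarithm is unavoidable (Theorem \ref{thm:adapt} and Proposition \ref{prop:log}).

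\head{Main contributions.}
The exact risk need not be attained by a linear rule, so a comparison of biases and variances does not prove Theorem \ref{thm:main}. We split the spectrum into two blocks. On the first the signal is strong and linear theory is exact. On the second the total signal-to-noise ratio is bounded, but the dimension may far exceed $M$. There we replace the least favorable prior by a bounded number of samples from it. The Bayes rule then sees only a Gram matrix of bounded size, which a fourth moment controls.

For an unknown input law we do not estimate individual eigenfunctions. We show instead that the class $H^\beta_\rho(L)$ nearly lies in the ellipsoid defined by an empirical normal operator. No separation between eigenvalues is needed.

The exact statements require Gaussian noise of known level. For noise with only a second moment, we prove that Pinsker's linear minimax bound is attained. That bound is within a constant factor of $\sR_M$, and is asymptotic to $\sR_M$ under polynomial decay. We prove no new lower bound for non-Gaussian noise.

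\subsection{Related work}
\head{Functional linear regression.}
The closest exact result is due to Meister \cite{Meister}. For scalar outputs and a known design law, he proves Le Cam equivalence with a white noise model, which is a stronger form of comparison than ours. He also obtains sharp constants, including for an unknown design law. His setting has polynomial eigenvalue decay, a stretched-exponential tail for the norm of the input, and further regularity conditions. We borrow two devices from that paper: the conditional sequence model in the empirical eigenbasis, and the correction by a pilot estimator, which goes back to \cite{Nussbaum}. Adaptive rates are obtained in \cite{CJ}. The recent papers \cite{YY,CS} give rates for discretely observed inputs and for learning a whole linear operator.

\head{Inverse problems with random design.}
Blanchard and M\"ucke \cite{BM18,BM20} obtain optimal rates for an unknown design with bounded features, including some irregular spectra. Comparing functions of the empirical and population operators is standard in that literature; see also \cite{CDV}. Pathak, Wainwright and Xiao \cite{PWX} determine the minimax risk within a factor $4$ for any known law of a random operator and any ellipsoid. Pinsker constants for inner product kernels on high-dimensional spheres are found in \cite{LDZL}. To our knowledge, neither the exact risk for arbitrary spectra nor the trace dichotomy of Theorem \ref{thm:main} was known. Table \ref{tab} gives a comparison.

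\head{Gaussian sequence models.}
The linear theory, including the constant in the first part of Corollary \ref{cor:const}, is Pinsker's \cite{Pinsker}; see also \cite{DLM,Johnstone}. The van Trees approach to its lower bound follows \cite{BL}. The need for nonlinear rules in severely ill-posed problems was observed in \cite{GK}. Our adaptive estimator is a variant of the penalized blockwise Stein rule of \cite{CT}. The logarithmic cost of adaptation under exponential decay is known in the sequence model \cite{Tsybakov,CGLT}.

\begin{table}[ht]
\centering\small
\caption{Minimax results with random inputs. The conditions on the input are not nested.}\label{tab}
\begin{tabular}{lllll}
\toprule
 & Spectrum & Input & Input law & Precision\\
\midrule
\cite{ZWL} & polynomial, exponential & fourth moment & $T$ known & rate\\
\cite{BM18,BM20} & polynomial, some others & bounded & unknown & rate\\
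\cite{Meister} & polynomial & light tails & unknown & $1+o(1)$\\
\cite{PWX} & any & any & known & factor $4$\\
Theorem \ref{thm:main}(i) & any & fourth moment & $T$ known & $1+o(1)$\\
Theorem \ref{thm:main}(ii) & any summable & fourth moment & unknown & $1+o(1)$\\
\bottomrule
\end{tabular}
\end{table}

Section \ref{sec:spaces} describes the model and the benchmark. Sections \ref{sec:upper} and \ref{sec:lower} prove the upper and lower bounds. The appendices contain the proofs of the technical lemmas and of Corollary \ref{cor:const}.

\head{Notations.}
We write $H=L^2_\rho$ and $\|x\|_T^2=\ip{Tx,x}$. Inequalities between operators are meant as quadratic forms, and a scalar stands for that multiple of the identity. Constants $c,C$ and terms $o(1)$ may depend on $\lambda,\kappa,\beta,L,\sigma$, but never on $Q$ or $\phi$. The parameter $\delta$ is fixed while $M\to\infty$ and is sent to zero afterwards. Terms $o(1)$ may depend on $\delta$, whereas $C$ does not. We allow randomized estimators, since averaging over the randomization cannot increase the risk.

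\section{Function spaces and the benchmark risk}\label{sec:spaces}
\subsection{Abstract model settings}\label{sec:setting}
Let $\Y$ be a separable Hilbert space. We write $A$ for the random map $\phi\mapsto R_\phi[u]$, and $A_m$ for its value at $u^m$. The data are $\{(A_m,f^m)\}_{m=1}^M$, and by the input law we mean the law $Q$ of $A$. The measure $\rho$ defines the loss and is treated as known throughout.

\begin{assumption}[Input law]\label{as:model}
The map $A:H\to\Y$ is a measurable random bounded linear operator. The operator $T$ given by $\ip{Tx,y}=\E\ip{Ax,Ay}$ is compact. It has infinitely many positive eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$, with orthonormal eigenfunctions $\psi_k$. Moreover,
\begin{equation}\label{eq:kurt}
\E\|Ax\|^4\le\kappa\|x\|_T^4\qquad\text{for all }x\in H .
\end{equation}
The class of all such laws is denoted by $\calD(\lambda,\kappa)$.
\end{assumption}

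In \cite{ZWL}, condition \eqref{eq:kurt} is imposed on $H^\beta_\rho$. It extends to $H$ by Fatou's lemma, because $A$ vanishes almost surely on $\ker T$. Put $S=\|A\|_{\HS}^2$ and $t=\sum_k\lambda_k$. The Cauchy--Schwarz and Minkowski inequalities give
\begin{equation}\label{eq:mom}
\E\ip{Ax,Ay}^2\le\kappa\|x\|_T^2\|y\|_T^2,\qquad \E S=t,\qquad \E S^2\le\kappa t^2 .
\end{equation}

Consider the integral model in \eqref{eq:model} with $\Y=L^2(\nu)$. The exploration measure of \cite[Definition 2.3]{ZWL} has density $\dot\rho(s)=Z^{-1}\E\|g[u](\cdot,s)\|^2$, where $Z<\infty$ is a normalizing constant. As an operator on $L^2_\rho$, $A$ has integral kernel $g[u]/\dot\rho$. Hence $t=\E S\le Z\,\mathrm{vol}(\mathcal S)<\infty$. If $\rho$ is instead the Lebesgue measure, then $t=Z$.

\begin{assumption}[Noise]\label{as:noise}
The noise is a random linear functional on $\Y$, independent of $u$. We consider two conditions:
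\begin{itemize}
\item[(B)] $\E\ip{\varepsilon,y}=0$ and $\E\ip{\varepsilon,y}^2\le\sigma^2\|y\|^2$ for all $y\in\Y$;
\item[(G)] $\ip{\varepsilon,y}\sim N(0,\sigma^2\|y\|^2)$ for all $y\in\Y$.
\end{itemize}
Condition (G) is in force unless (B) is mentioned.
\end{assumption}

\subsection{The Gaussian sequence model}
For an index set $I$, let $\calE_I=\{\theta:\sum_{k\in I}\theta_k^2/\alpha_k\le1\}$. Writing $\phi=\sum_k\theta_k\psi_k$ identifies $H^\beta_\rho(L)$ with $\calE_\N$. Let $\sR(I)=\sR(I;\alpha,v)$ be the minimax squared-error risk over $\calE_I$ given independent $y_k\sim N(\theta_k,v_k)$, $k\in I$. The corresponding risk for linear rules $\widehat\theta_k=w_ky_k$ is
\[
\sP(I)=\inf_{w\in[0,1]^I}\Big\{\sup_{k\in I}(1-w_k)^2\alpha_k+\sum_{k\in I}w_k^2v_k\Big\}.
\]
We set $\sR_M=\sR(\N)$ and $\sP_M=\sP(\N)$. The following facts are classical; see \cite[Chapters 4 and 5]{Johnstone} and \cite{Pinsker}.
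\begin{itemize}
\item[(S1)] Both $\sR$ and $\sP$ are nondecreasing in $I$, $\alpha$ and $v$. They are homogeneous of degree one in $(\alpha,v)$ and subadditive in $I$. Also, $\sR(I)\le\sP(I)\le\min\{\sum_Iv_k,\sup_I\alpha_k\}$.
\item[(S2)] If $I$ is finite or $\alpha_k\to0$, the optimal weights are $w_k=(1-\mu/\sqrt{\alpha_k})_+$. Here $\mu>0$ is such that $s_k^*=v_k(\sqrt{\alpha_k}/\mu-1)_+$ satisfies $\sum_Is_k^*/\alpha_k=1$. Furthermore,
\[
\sP(I)=\mu^2+\sum_Iw_k^2v_k=\sum_Iw_kv_k=\sum_I\frac{s_k^*v_k}{s_k^*+v_k}.
\]
\item[(S3)] If $I$ is finite, some prior on $\calE_I$ has Bayes risk $\sR(I)$, and its posterior mean is minimax. Such a prior is called least favorable.
\end{itemize}

The order of $\sR_M$ is given by the usual hyperrectangle argument \cite{DLM}. Put $V_n=\sum_{k\le n}v_k$.

\begin{lemma}\label{lem:order}
For each $M$ there is an $n\ge0$ such that
\[
\sR_M\le\sP_M\le V_n+\alpha_{n+1}\le7\sR_M .
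\]
In particular, $\min(\alpha_k,v_k)\le7\sR_M$ for all $k$, and $\sR_M\ge c/M$.
\end{lemma}
\begin{proof}
Let $\Phi$ be the standard normal distribution function. For every $z$ we have $(z-x)^2+(z+x)^2\ge2x^2$. Hence the uniform prior on $\{\pm x\}$, $x\geq 0$, observed with variance $v$, has Bayes risk at least
\begin{equation}\label{eq:sign}
2x^2\Phi(-x/\sqrt v).
\end{equation}
This is at least $\frac27x^2$ if $x^2\le v$.

Let $n$ be the largest index with $V_n\le\alpha_n$, or $n=0$ if there is none. Put independent random signs on $\sqrt{v_k}$ for $k\le n$. This prior is supported in $\calE_\N$, so $\sR_M\ge\frac27V_n$. Doing the same with $(v_k\alpha_{n+1}/V_{n+1})^{1/2}$ for $k\le n+1$ gives $\sR_M\ge\frac27\alpha_{n+1}$. The remaining inequalities follow from (S1) and the monotonicity of $\alpha_k$.
\end{proof}

\subsection{Splitting the spectrum}\label{sec:split}
Fix a small $\delta>0$. For $K\geq 1$, the inequality $\alpha_k>Kv_k$ is equivalent to
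\[
\alpha_k>h_K:=L^2\Big(\frac{K\sigma^2}{L^2M}\Big)^{\frac\beta{1+\beta}} .
\]
Let $K_1=\delta^{-5}$ and $K_2=(7\delta^{-3})^{(1+\beta)/\beta}K_1$, so that $h_{K_2}=7\delta^{-3}h_{K_1}$. Take $K=K_1$ if $h_{K_1}\le\delta\sR_M$, and $K=K_2$ otherwise. Define the \emph{strong block} $I$, the \emph{critical block} $J$, and their combined risk by
\begin{equation}\label{eq:split}
I=\{k:\alpha_k>Kv_k\},\qquad J=\{k\notin I:\alpha_k>\delta\sR_M\},\qquad \sB_M=\sP(I)+\sR(J).
\end{equation}
Both blocks are finite. The choice of $K$ and Lemma \ref{lem:order} give three properties.
\begin{itemize}
\item[(P1)] Either $J$ is empty, or $\alpha_k>7\delta^{-2}\sR_M$ for all $k\in I$.
\item[(P2)] Every $\theta\in\calE_J$ satisfies $\sum_J\theta_k^2/v_k\le K$ and $\|\theta\|^2\le\bar\alpha:=7K\sR_M$.
\item[(P3)] The coordinates outside $I\cup J$ have squared norm at most $\delta\sR_M$ on $\calE_\N$. Hence $\sB_M\ge(1-\delta)\sR_M$.
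\end{itemize}
Theorem \ref{thm:lower}, whose proof does not use Section \ref{sec:upper}, supplies the reverse bound
\begin{equation}\label{eq:BR}
\sB_M\le(1+C\delta)\sR_M\qquad\text{for all large }M .
\end{equation}
If $M^{\beta/(1+\beta)}\sR_M\to\infty$, then $J$ is eventually empty, and $\sP_M\le\sB_M+\delta\sR_M$. By Lemma \ref{lem:order}, this is the case under polynomial decay. Thus
\begin{equation}\label{eq:PR}
\sP_M\sim\sR_M\qquad\text{if }\lambda_k\asymp k^{-2r},\ r>0 .
\end{equation}

For the critical block, put $[x,y]=\sum_Jx_ky_k/v_k$ and $\ell_x(y)=[x,y]-\frac12[x,x]$. Given points $\vartheta=(\vartheta_1,\dots,\vartheta_p)$ of $\calE_J$, the posterior mean under the uniform prior on these points is
\begin{equation}\label{eq:m}
m_\vartheta(y)=\frac{\sum_{i\le p}\vartheta_i\,e^{\ell_{\vartheta_i}(y)}}{\sum_{i\le p}e^{\ell_{\vartheta_i}(y)}} .
\end{equation}
The next lemma, proved in Appendix \ref{app:sample}, is used for both the upper and the lower bound. Its point is that $p$ does not depend on the size of $J$.

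\begin{lemma}[Sampling the least favorable prior]\label{lem:sample}
There is an integer $p=p(\delta,\beta)$ with the following properties in the sequence model on $J$.
\begin{itemize}
\item[(a)] If $\vartheta_1,\dots,\vartheta_p$ are drawn independently from a least favorable prior, then
\[
\sup_{\theta\in\calE_J}\E\|m_\vartheta(y)-\theta\|^2\le\sR(J)+\delta\sR_M .
\]
\item[(b)] The uniform prior on some $p$-tuple in $\calE_J$ has Bayes risk at least $\sR(J)-\delta\sR_M$.
\end{itemize}
\end{lemma}

\section{Minimax upper bounds}\label{sec:upper}
We construct three estimators, which use successively less information. The first knows $T$. The second knows $(\beta,L,\sigma)$. The third knows only $\sigma$.

\subsection{A known normal operator}
\begin{theorem}[Upper bound for every spectrum]\label{thm:known}
Uniformly in $Q\in\calD(\lambda,\kappa)$, we have $\MM_M(Q)\le(1+o(1))\sR_M$. Under {\rm(B)} alone, $\MM_M(Q)\le(1+o(1))\sP_M$.
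\end{theorem}

\begin{proof}
\textbf{Step 1: unbiased coefficients.} Given a fixed $\widetilde\phi\in H$ and $M'$ samples, set
\begin{equation}\label{eq:z}
z_k=\ip{\widetilde\phi,\psi_k}+\frac1{M'\lambda_k}\sum_m\ip{f^m-A_m\widetilde\phi,A_m\psi_k}.
\end{equation}
Then $\E z_k=\theta_k$. By \eqref{eq:mom} and (B), the variance of $z_k$ is at most
\[
\frac{\sigma^2+\kappa\|\phi-\widetilde\phi\|_T^2}{M'\lambda_k}.
\]
First apply \eqref{eq:z} with $\widetilde\phi=0$ to $\lceil\sqrt M\rceil$ samples, keeping only $k\le M^{1/4}$. Call the resulting estimator $\widetilde\phi$. It satisfies
\[
e_M:=\sup_{Q,\phi}\E\|\phi-\widetilde\phi\|_T^2\le CM^{-1/4}+L^2\lambda_{\lfloor M^{1/4}\rfloor+1}^{1+\beta}\to0 .
\]
Now apply \eqref{eq:z} with this pilot to the other $M'=M-\lceil\sqrt M\rceil$ samples. The resulting $z_k$ are unbiased, with variances at most $(1+o(1))v_k$ uniformly in $k$. Applying the weights of (S2) proves the claim under (B).

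\textbf{Step 2: the estimator under (G).} On $I$, apply the optimal weights for $I$ to $z$; the risk is at most $(1+o(1))\sP(I)$. On $J$, use $m_\vartheta(z)$ with $\vartheta$ drawn as in Lemma \ref{lem:sample}(a). Estimate all other coordinates by zero.

\textbf{Step 3: the critical block.} Condition on $\vartheta$, and identify each $\vartheta_i$ with an element of $H$. Let $T'$ be the average of $A_m^*A_m$ over the second subsample. Then $[\vartheta_i,z]=[\vartheta_i,\theta]+r_i+g_i$, where
\[
r_i=\frac M{\sigma^2}\ip{(T'-T)(\phi-\widetilde\phi),\vartheta_i},\qquad
g_i=\frac{M}{\sigma^2M'}\sum_m\ip{\varepsilon^m,A_m\vartheta_i}.
\]
By (P2), $M\|\vartheta_i\|_T^2/\sigma^2=[\vartheta_i,\vartheta_i]\le K$. So \eqref{eq:mom} gives $\E r_i^2\le CKe_M$.

Given the inputs, $g=(g_i)$ is centered Gaussian with covariance
\[
\Sigma'_{ij}=\frac{M^2}{\sigma^2M'}\ip{T'\vartheta_i,\vartheta_j}.
\]
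Let $\Sigma_{ij}=[\vartheta_i,\vartheta_j]$. Then $\Sigma'_{ij}$ has mean $(M/M')\Sigma_{ij}$ and variance at most $CK^2/M$. Enlarging the probability space, write $g=(\Sigma')^{1/2}\xi$ with $\xi$ standard normal in $\R^p$ and independent of the inputs. Since $\|(\Sigma')^{1/2}-\Sigma^{1/2}\|\le\|\Sigma'-\Sigma\|^{1/2}$ and $p$ is fixed,
\[
\E\max_i|r_i+g_i-(\Sigma^{1/2}\xi)_i|\to0
\]
uniformly in $\vartheta$, $\phi$ and $Q$.

The vector $([\vartheta_i,\theta]+(\Sigma^{1/2}\xi)_i)_i$ has the law of $([\vartheta_i,y])_i$ in the sequence model. The rule \eqref{eq:m} depends only on these $p$ numbers. It is $2\sqrt{\bar\alpha}$-Lipschitz in them for the maximum norm, and its norm is at most $\sqrt{\bar\alpha}$. Its risks in the two models therefore differ by $o(\bar\alpha)=o(\sR_M)$.

By Lemma \ref{lem:sample}(a) and (P3), the total risk is at most $\sB_M+(2\delta+o(1))\sR_M$. Now use \eqref{eq:BR} and let $\delta\to0$.
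\end{proof}

\subsection{An empirical spectral estimator}\label{sec:emp}
Assume now that $t=\sum_k\lambda_k<\infty$. For a level $\tau\in(0,\infty]$, write $S_m=\|A_m\|_{\HS}^2$ and define
\[
\hT=\frac1M\sum_{m=1}^M\one_{\{S_m\le\tau\}}A_m^*A_m .
\]
Let $(\hl_k,\widehat\psi_k)$ be its positive eigenpairs in nonincreasing order, and set
\begin{equation}\label{eq:y}
y_k=\frac1{M\hl_k}\sum_{m=1}^M\one_{\{S_m\le\tau\}}\ip{f^m,A_m\widehat\psi_k},\qquad \widehat v_k=\frac{\sigma^2}{M\hl_k}.
\end{equation}
The truncation depends only on the inputs. Hence, given the inputs, the $y_k$ are independent with laws $N(\ip{\phi,\widehat\psi_k},\widehat v_k)$. Under (B) they have the same means, and variances at most $\widehat v_k$.

Let $\gamma>0$ be a small constant depending only on $\beta$; it is specified in Appendix \ref{app:pert}. Put
\[
\epsilon=M^{-\gamma},\quad \lo=M^{-\frac1{1+\beta}},\quad \eta_1=\epsilon^{1/\beta}\lo,\quad \eta_2=\epsilon^{2/\beta}\lo,\quad
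\tau=\begin{cases}\sqrt{M\lo},&\beta\le1,\\ \sqrt M,&\beta>1.\end{cases}
\]

\begin{definition}[Empirical spectral estimator]\label{def:est}
Set $\eta=\eta_2$ if $\hT$ has an eigenvalue in $(\eta_1,\lo]$, and $\eta=\eta_1$ otherwise. Let $\widehat n=\#\{k:\hl_k>\eta\}$ and $\widehat\alpha_k=(1+2\epsilon)L^2\hl_k^\beta$.

For $k\le\widehat n$, round $\widehat\alpha_k$ and $\widehat v_k$ up to integer powers of $1+\epsilon$. Add independent Gaussian noise to $y_k$ so that it has the rounded variance. Apply the minimax rule (S3) of the rounded problem to obtain $\widehat\theta$, and set
\[
\hphi_M=\sum_{k\le\widehat n}\widehat\theta_k\widehat\psi_k .
\]
The \emph{linear version} instead applies the weights (S2) for $(\widehat\alpha_k,\widehat v_k)_{k\le\widehat n}$ to $y$.
\end{definition}

The rounding leaves countably many problems, so a minimax rule can be fixed for each without any issue of measurability. The choice between two cutoffs matters only for spectra with very large gaps.

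\begin{theorem}[Upper bound for an unknown input law]\label{thm:unknown}
If $\sum_k\lambda_k<\infty$, then
\[
\sup_{Q\in\calD(\lambda,\kappa)}\ \sup_{\phi\in H^\beta_\rho(L)}\E\|\hphi_M-\phi\|^2\le(1+o(1))\sR_M .
\]
Under {\rm(B)} alone, the linear version satisfies this bound with $\sP_M$ in place of $\sR_M$.
\end{theorem}

The proof rests on two lemmas, proved in Appendix \ref{app:pert}. The first is deterministic and holds for any $\epsilon\in(0,1)$.

\begin{lemma}[Transfer of the Sobolev class]\label{lem:transfer}
The inequality
\begin{equation}\label{eq:power}
T^\beta\le(1+\epsilon)\hT^\beta+\omega
\end{equation}
holds in each of the following cases.
\begin{itemize}
\item[(a)] $\beta\le1$, $T-\hT\le\frac\epsilon4(T+\zeta)$ for some $\zeta>0$, and $\omega=\zeta^\beta$.
\item[(b)] $\beta>1$, $\|\hT\|\le2t+1$, and $\omega=C\epsilon^{-1}\|\hT-T\|_{\HS}^{\min(2,\beta)}$.
\end{itemize}
Suppose that \eqref{eq:power} holds. Let $D\ge0$ be bounded and diagonal, with entries $d_k$, in an orthonormal eigenbasis of $\hT$ that includes its null space. Then
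\begin{equation}\label{eq:diag}
\ip{D\phi,\phi}\le L^2\sup_kd_k\big((1+\epsilon)\hl_k^\beta+\omega\big)\qquad\text{for all }\phi\in H^\beta_\rho(L).
\end{equation}
\end{lemma}

\begin{lemma}[The truncated normal operator]\label{lem:pert}
For large $M$ there is an event $G$, determined by the inputs, such that $\P(G^c)=O(M^{-q})$ for every $q$. On $G$, inequality \eqref{eq:power} holds with $\omega=\epsilon\eta_2^\beta$, and
\begin{equation}\label{eq:sandwich}
(1-\epsilon)T-\epsilon\eta_2\le\hT\le(1+\epsilon)T+\epsilon\eta_2 .
\end{equation}
Moreover, the projection $\Pi=\one_{[0,\lo]}(\hT)$ satisfies
\begin{equation}\label{eq:leak}
\E\big[\|\Pi\psi_k\|^2\one_G\big]\le Cv_k\qquad\text{whenever }\lambda_k\ge2\lo .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:unknown}]
We always have $\|\hT\|\le\tau$, so the conditional risk of either version is at most $C(1+\tau^\beta)$. Hence $G^c$ contributes $o(1/M)=o(\sR_M)$, and we may work on $G$.

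\head{The retained coordinates.}
By \eqref{eq:sandwich} and the min-max principle, $\hl_k/\lambda_k=1+O(\epsilon)$ uniformly for $k\le\widehat n$. Taking $d_k=\one_{\{k\le\widehat n\}}/\widehat\alpha_k$ in \eqref{eq:diag} gives
\[
\sum_{k\le\widehat n}\ip{\phi,\widehat\psi_k}^2/\widehat\alpha_k\le1 .
\]
By (S1), the conditional risk on these coordinates is at most $(1+C\epsilon)\sR(\{1,\dots,\widehat n\})$. For the linear version, $\sP$ replaces $\sR$.

\head{The discarded part.}
By \eqref{eq:diag}, its squared norm is at most $3L^2\eta^\beta$. There are three cases.

\emph{Case 1: $\eta=\eta_2$.} Some $\lambda_k$ then lies in $(\eta_1/2,2\lo)$. Since $1/(M\lo)=\lo^\beta$, Lemma \ref{lem:order} gives $\sR_M\ge c\eta_1^\beta$. Thus $\eta^\beta=\epsilon\eta_1^\beta\le C\epsilon\sR_M$.

\emph{Case 2: $\eta=\eta_1$ and $\sR_M\ge\sqrt\epsilon\,\lo^\beta$.} Here $\eta^\beta=\epsilon\lo^\beta\le\sqrt\epsilon\,\sR_M$.

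\emph{Case 3: $\eta=\eta_1$ and $\sR_M<\sqrt\epsilon\,\lo^\beta$.} Take $n$ from Lemma \ref{lem:order}. Both $V_n$ and $\alpha_{n+1}$ are at most $7\sqrt\epsilon\,\lo^\beta$. So, along the values of $M$ for which this case can occur,
\[
n\to\infty,\qquad \lambda_n/\lo\to\infty,\qquad \lambda_{n+1}/\lo\to0 .
\]
For large $M$ it follows that $I=\{1,\dots,n\}$ and $\hl_{n+1}\le\lo<\hl_n$. Since $\hT$ has no eigenvalue in $(\eta_1,\lo]$, we get $\widehat n=n$, and the discarded part is $\Pi\phi$.

Write $\phi_I=\sum_{k\le n}\theta_k\psi_k$, so that $\|\phi-\phi_I\|^2\le\alpha_{n+1}$. The conditional risk of either version is at most
\begin{equation}\label{eq:case3}
(1+C\epsilon)\sP(I)+(1+\delta)\alpha_{n+1}+(1+\delta^{-1})\|\Pi\phi_I\|^2 .
\end{equation}
If $n+1\notin J$, then $\alpha_{n+1}\le\delta\sR_M$. If $n+1\in J$, then $\alpha_{n+1}\le(1+o(1))\sR(J)$ by \eqref{eq:sign}, because $\alpha_{n+1}/v_{n+1}\to0$. By \eqref{eq:BR}, the first two terms of \eqref{eq:case3} therefore sum to at most $(1+C\delta+o(1))\sR_M$.

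For the last term, Cauchy--Schwarz and \eqref{eq:leak} give
\[
\E\big[\|\Pi\phi_I\|^2\one_G\big]\le\sum_{k\le n}\alpha_k\E\big[\|\Pi\psi_k\|^2\one_G\big]\le C\sum_{k\le n}\alpha_kv_k=o(V_n)=o(\sR_M).
\]
The step $o(V_n)$ holds because $\alpha_k\to0$, $\sum_k\lambda_k^{-1}=\infty$ and $n\to\infty$.

Combine the three cases, recall that $\sR_M\le\sP_M$, and let $\delta\to0$.
\end{proof}

\subsection{Adaptation to the smoothness and the radius}
Take $\tau=\infty$ in \eqref{eq:y}, and retain the indices $k\le M$ with $\hl_k\ge1/M$. Group them into blocks $B$ according to the value of $\lfloor\log M\cdot\log\hl_k\rfloor$. With $x=6\log M$, define for each block
\begin{equation}\label{eq:block}
\begin{gathered}
V_B=\sum_{k\in B}\widehat v_k,\qquad \bar v_B=\max_{k\in B}\widehat v_k,\qquad U_B=V_B+2\sqrt{x\bar v_BV_B}+2x\bar v_B,\\
\widehat\theta_B=\Big(1-\frac{U_B}{\|y_B\|^2}\Big)_+y_B .
\end{gathered}
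\end{equation}
The estimator $\hphi^{\rm ad}_M=\sum_k\widehat\theta_k\widehat\psi_k$, summed over the retained indices, depends only on the data and $\sigma$.

\begin{theorem}[Adaptive upper bounds]\label{thm:adapt}
For all $\beta,L>0$ and all $\kappa$,
\[
\sup_{Q\in\calD(\lambda,\kappa)}\ \sup_{\phi\in H^\beta_\rho(L)}\E\|\hphi_M^{\rm ad}-\phi\|^2\le
\begin{cases}
(1+o(1))\sR_M,&\text{if }\lambda_k\asymp k^{-2r},\ r>1/2,\\[1mm]
C(\log M/M)^{\frac\beta{\beta+1}},&\text{if }\lambda_k\asymp e^{-rk},\ r>0 .
\end{cases}
\]
\end{theorem}

We use the following oracle inequality, proved in Appendix \ref{app:block}. In it, $\theta_B=(\ip{\phi,\widehat\psi_k})_{k\in B}$.

\begin{lemma}[One block]\label{lem:block}
Given the inputs, with probability at least $1-4e^{-x}$, we have $\|\widehat\theta_B-\theta_B\|^2\le9\|\theta_B\|^2$ and
\[
\|\widehat\theta_B-\theta_B\|^2\le\min_{0\le w\le1}\big\{(1-w)^2\|\theta_B\|^2+w^2V_B\big\}+54x\sqrt{\bar v_BV_B}.
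\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:adapt}]
Given the inputs, the lemma holds for all blocks outside an event of probability $4M^{-5}$. The loss never exceeds $2\|\phi\|^2+2\sum_B\|y_B-\theta_B\|^2$. This has conditional second moment $O(M^2)$, because $\widehat v_k\le\sigma^2$ on the retained indices. The exceptional event therefore contributes $O(M^{-3/2})$. In particular, the conditional risk is at most $C$ for all inputs.

In this proof, put $\epsilon=1/\log M$. In the polynomial case, define $\lambda_*$ by $\lambda_*^{\beta+1+1/(2r)}=1/M$ and take $\eta=\epsilon\lambda_*$; Lemma \ref{lem:order} gives $\sR_M\asymp\lambda_*^\beta$. In the exponential case, take $\eta=(\log M/M)^{1/(1+\beta)}$.

Let $W=(T+\eta)^{-1/2}$ and $G=\{\|W(\hT-T)W\|\le\epsilon/4\}$. Apply \eqref{eq:mom} to each entry in the basis $(\psi_k)$ and use Markov's inequality. This gives
\begin{equation}\label{eq:G}
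\P(G^c)\le\frac{16\kappa N(\eta)^2}{M\epsilon^2},\qquad N(\eta)=\sum_k\frac{\lambda_k}{\lambda_k+\eta}.
\end{equation}
In the same way, $\E\|\hT-T\|_{\HS}^2\le\kappa t^2/M$. By Lemma \ref{lem:transfer} with $\zeta=\eta$, inequality \eqref{eq:power} holds on $G$ with a random $\omega$ such that $\E[\omega\one_G]\le C\eta^\beta$. For $\beta>1$, this uses $\min(1,\beta/2)>\beta/(1+\beta)$.

Call a block \emph{main} if it contains an index with $\hl_k>\eta$. On $G$, for large $M$, every index with $\hl_k>\eta$ is retained. There are at most $C\log^2M$ main blocks. For any $k,k'$ in the same main block, $\hl_k/\lambda_{k'}=1+O(\epsilon)$.

The other blocks and the discarded coordinates lie in the range of $\one_{[0,\eta]}(\hT)$. By the first bound in Lemma \ref{lem:block} and \eqref{eq:diag}, their total loss is at most $9L^2(2\eta^\beta+\omega)$. Its expectation on $G$ is $O(\eta^\beta)$.

\head{Polynomial decay.}
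Let $w_k$ and $\mu$ be as in (S2) for the index set $\N$. On a main block, use $w_B=\min_{k\in B}w_k$. Since $(1-w_k)^2\alpha_k\le\mu^2$ for every $k$, we have
\[
L^2(1-w_B)^2\hl_k^\beta\le(1+C\epsilon)\mu^2\quad(k\in B),\qquad w_B^2V_B\le(1+C\epsilon)\sum_{k\in B}w_k^2v_k .
\]
By \eqref{eq:diag} and (S2),
\[
\sum_{B\text{ main}}\big\{(1-w_B)^2\|\theta_B\|^2+w_B^2V_B\big\}\le(1+C\epsilon)\sP_M+L^2\omega .
\]
On main blocks, $\bar v_B\le C/(M\eta)$ and $V_B\le C\eta^{-1-1/(2r)}/M$. The remainders in Lemma \ref{lem:block} thus sum to at most
\[
C(\log M)^3\eta^{-1-1/(4r)}/M\le(\log M)^C\lambda_*^{1/(4r)}\sR_M=o(\sR_M).
\]
Since $r>1/2$, we have $N(\eta)\le C\eta^{-1/(2r)}$. So \eqref{eq:G} gives
\[
\P(G^c)\le(\log M)^C\lambda_*^{1-1/(2r)}\sR_M=o(\sR_M).
\]
Finally, $\eta^\beta=o(\sR_M)$, and \eqref{eq:PR} completes this case.

\head{Exponential decay.}
Take $w=1$ on the main blocks. Their total loss is at most
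\[
55x\sum_{B\text{ main}}V_B\le\frac{C\log M}{M\eta}=C\eta^\beta .
\]
Also $N(\eta)\le C\log M$, so $\P(G^c)=o(\eta^\beta)$ by \eqref{eq:G}.
\end{proof}

\section{Minimax lower bounds}\label{sec:lower}
The first lower bound holds for each input law separately, even when that law is known. Together with Theorems \ref{thm:known} and \ref{thm:unknown}, it proves parts (i) and (ii) of Theorem \ref{thm:main}.

\begin{theorem}[Lower bound for every spectrum]\label{thm:lower}
There is an absolute constant $C_0$ such that, for small $\delta$, all $M\ge M_0(\delta,\beta,\kappa)$ and all $Q\in\calD(\lambda,\kappa)$,
\[
\MM_M(Q)\ge(1-C_0\delta)\,\sB_M .
\]
Consequently, $\MM_M(Q)\ge(1-o(1))\sR_M$, and \eqref{eq:BR} holds.
\end{theorem}

\subsection{The reduction scheme}
We place independent priors on the two blocks in \eqref{eq:split}.
\begin{itemize}
\item \emph{The strong block.} We use a Gaussian prior with a smooth cutoff. The van Trees inequality then involves only the mean Fisher information of each coordinate.
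\item \emph{The critical block.} We use the prior with $p$ atoms from Lemma \ref{lem:sample}(b). On the span of these atoms, the empirical normal operator is close to $T$.
\end{itemize}
The first step is the following lemma, proved in Appendix \ref{app:vt}.

\begin{lemma}[A smooth prior]\label{lem:vt}
Let $s_k\ge0$ and $\alpha_k'>0$, $k\in I$, satisfy $\sum_Is_k/\alpha'_k\le1$ and $\max_Is_k/\alpha_k'\le\delta^3$. Suppose that the coordinates of $\phi$ outside $I$ are known. Then some prior supported on $\{\sum_I\theta_k^2/\alpha_k'\le1\}$ has Bayes risk at least
\[
(1-C_1\delta)\sum_I\frac{s_kv_k}{s_k+v_k}
\]
in Model \eqref{eq:model}. The constant $C_1$ is absolute.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Suppose first that $J$ is empty. With $s_k^*$ from (S2) for the block $I$, take $\alpha'=\alpha$ and $s_k=\min(s_k^*,v_k/\delta)$. The lemma applies, since $s_k/\alpha_k\le1/(\delta K)\le\delta^3$. The truncation of $s_k^*$ reduces each term $s_k^*v_k/(s_k^*+v_k)$ by at most a factor $1+\delta$. Hence $\MM_M(Q)\ge(1-C_1\delta)\sP(I)/(1+\delta)$, as required.

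Suppose now that $J$ is not empty. By (P1) and Lemma \ref{lem:order}, $I\subset\{1,\dots,n\}$, so $\sum_Iv_k\le7\sR_M$. Take $\alpha'_k=\delta\alpha_k$ and $s_k=v_k/\delta$. Then $\sum_Is_k/\alpha'_k\le1$ by (P1), and $s_k/\alpha_k'\le1/(\delta^2K)\le\delta^3$. Give $\theta_I$ the prior of Lemma \ref{lem:vt}.

Independently, let $\theta_J=\sqrt{1-\delta}\,X$, where $X$ is uniform on the $p$ points of Lemma \ref{lem:sample}(b). Set all other coordinates to zero. This product prior is supported in $H^\beta_\rho(L)$.

Revealing one block can only lower the Bayes risk for the other. With $\theta_J$ revealed, the Bayes risk for $\theta_I$ is at least
\[
\frac{1-C_1\delta}{1+\delta}\sum_Iv_k\ge\frac{1-C_1\delta}{1+\delta}\,\sP(I).
\]

Next reveal $\theta_I$. Let $F$ be the span of the $p$ points, and let $T'=M^{-1}\sum_mA_m^*A_m$. Use \eqref{eq:mom} and Markov's inequality in a basis of $F$ that is orthonormal for $\|\cdot\|_T$. With probability at least $1-\kappa p^2/(M\delta^2)$, we get
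\begin{equation}\label{eq:dom}
(1-\delta)\ip{T'z,z}\le\ip{Tz,z}\qquad\text{for all }z\in F .
\end{equation}
This probability is at least $1-\delta$ once $M\ge\kappa p^2\delta^{-3}$.

Given the inputs, the data form a Gaussian shift experiment for $X\in F$, with information form $(1-\delta)MT'/\sigma^2$. The sequence model has information form $MT/\sigma^2$. Under \eqref{eq:dom}, the first experiment can be generated from the second by adding independent Gaussian noise to a linear image of the sufficient statistic. Its Bayes risk for $X$ is therefore at least $\sR(J)-\delta\sR_M$.

The Bayes risk for $\theta_J$ is thus at least $(1-\delta)^2(\sR(J)-\delta\sR_M)$. Adding the two blocks and using (P3) proves the main inequality. By (P3) again, $\MM_M(Q)\ge(1-o(1))\sR_M$.

Finally, apply the main inequality to the deterministic operator $A=T^{1/2}$ with $\Y=H$. In that model the average output is sufficient and the minimax risk is exactly $\sR_M$. This gives \eqref{eq:BR}.
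\end{proof}

\subsection{Normal operators of infinite trace}
We now prove Theorem \ref{thm:main}(iii) by randomizing the eigenfunctions. Rotation invariance is a familiar source of lower bounds; see, for example, \cite{Ng}. The conclusion concerns the worst case over $\calD(\lambda,\kappa)$, and does not rule out learning for a forward map with additional known structure.

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
The estimator $0$ has maximal risk $\alpha_1=L^2\lambda_1^\beta$, so only the lower bound needs proof. Identify $\Y$ with $\R\oplus H$. Fix an orthonormal basis $(e_k)$ of $H$ and an integer $N\ge M$.

Let $\widetilde X=\sum_{k\le N}\sqrt{\lambda_k}\,g_ke_k$, with independent standard normal $g_k$. For an orthogonal map $O$ of $H_N=\mathrm{span}(e_1,\dots,e_N)$, define
\[
Az=\Big(\ip{O\widetilde X,z},\ \sum_{k>N}\sqrt{\lambda_k}\ip{z,e_k}e_k\Big),\qquad \phi=\sqrt{\alpha_1}\,Oe_1 .
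\]
The normal operator has eigenvalues $\lambda_k$. The variable $\|Az\|^2$ is a squared centered Gaussian plus a nonnegative constant, so \eqref{eq:kurt} holds with $\kappa=3$. Thus the law of $A$ lies in $\calD(\lambda,\kappa)$, and $\phi$ lies in the corresponding class $H^\beta_\rho(L)$.

Draw $O$ from the Haar measure. Let $P$ be the projection of $H_N$ onto $\mathrm{span}(\widetilde X_1,\dots,\widetilde X_M)$. Replacing $O$ by $O(2P-1)$ preserves the joint law of $O$, the $\widetilde X_m$ and the noise. It also leaves the data unchanged. It moves $\phi$ to a point $\phi'$ with
\[
\|\phi-\phi'\|^2=4\alpha_1(1-\|Pe_1\|^2).
\]
Hence every estimator has average risk
\[
\tfrac12\E\big[\|\hphi-\phi\|^2+\|\hphi-\phi'\|^2\big]\ge\alpha_1\big(1-\E\|Pe_1\|^2\big).
\]

Let $\Gamma$ be the Gram matrix of the $\widetilde X_m$, and let $b=(\ip{\widetilde X_m,e_1})_{m\le M}$. Then $\|Pe_1\|^2=b^\top\Gamma^{-1}b$, and the law of $b$ does not depend on $N$. Put $t_N=\sum_{k\le N}\lambda_k$, which tends to infinity. The matrix $\Gamma/t_N$ has mean the identity, and its entries have variance at most $2\lambda_1/t_N$. So $\|Pe_1\|\to0$ in probability as $N\to\infty$ with $M$ fixed. Since $\|Pe_1\|\le1$, the result follows.
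\end{proof}

\subsection{The cost of adaptation under exponential decay}
An estimator that is rate-optimal, up to logarithms, on a class with smoothness $\beta'>\beta$ satisfies the hypothesis of the next proposition. The second bound in Theorem \ref{thm:adapt} therefore cannot be improved simultaneously for all $\beta$. The proof is the usual two-point argument \cite{BrownLow,Tsybakov}.

\begin{proposition}\label{prop:log}
Let $\lambda_k\asymp e^{-rk}$ and $Q\in\calD(\lambda,\kappa)$. Suppose that, for some $q>0$ and all large $M$, an estimator has risk at most $M^{-\frac\beta{\beta+1}-q}$ at $\phi=0$. Then, for large $M$, its maximal risk over $H^\beta_\rho(L)$ is at least $c_q(\log M/M)^{\frac\beta{\beta+1}}$, where $c_q>0$.
\end{proposition}
\begin{proof}
Let $k$ be the first index with $\alpha_k/v_k\le\frac q2\log M$, and set $\phi=\sqrt{\alpha_k}\,\psi_k$. Then $\alpha_k\asymp(\log M/M)^{\beta/(\beta+1)}$, and
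\[
\mathrm{KL}(\P_\phi,\P_0)=\frac{\alpha_k}{2v_k}\le\frac q4\log M .
\]
For $E=\{\|\hphi\|\ge\sqrt{\alpha_k}/2\}$, Markov's inequality gives $\P_0(E)\le M^{-q}$ for large $M$. The data processing inequality gives
\[
\P_\phi(E)\log\frac1{\P_0(E)}\le\mathrm{KL}(\P_\phi,\P_0)+\log2 .
\]
So $\P_\phi(E)\le1/2$ for large $M$, and the risk at $\phi$ is at least $\alpha_k/8$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:sample} (sampling the prior)}\label{app:sample}
Let $\pi$ be a least favorable prior on $\calE_J$, and let $m_\pi$ be its posterior mean. Take $z,z',\theta\in\calE_J$. By (P2), the variable $\ell_z(y)-\ell_{z'}(y)$ is Gaussian under $\theta$, with mean at most $3K$ in absolute value and variance at most $4K$. Hence
\begin{equation}\label{eq:lr}
\E_\theta\,e^{j(\ell_z-\ell_{z'})}\le C_K,\qquad j=1,2,
\end{equation}
where $C_K$ depends only on $K$. Also, for $z,z',\theta$ of norm at most $\sqrt{\bar\alpha}$,
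\begin{equation}\label{eq:lip}
\big|\|z-\theta\|^2-\|z'-\theta\|^2\big|\le4\sqrt{\bar\alpha}\,\|z-z'\| .
\end{equation}

\head{Part (a).}
We use the standard error bound for self-normalized importance sampling; compare \cite{APSS}. Fix $y$ and set
\[
D=\int e^{\ell_z}\pi(dz),\qquad D_p=\frac1p\sum_ie^{\ell_{\vartheta_i}},\qquad N_p=\frac1p\sum_ie^{\ell_{\vartheta_i}}(\vartheta_i-m_\pi).
\]
Then $m_\vartheta-m_\pi=N_p/D_p$, and this has norm at most $2\sqrt{\bar\alpha}$. From $N_p/D_p=N_p/D+(N_p/D_p)(1-D_p/D)$ we get
\[
\|m_\vartheta-m_\pi\|\le\frac{\|N_p\|+2\sqrt{\bar\alpha}\,|D_p-D|}{D}.
\]
Both $N_p$ and $D_p-D$ are averages of independent centered terms. Jensen's inequality gives $D^{-2}\le\int e^{-2\ell_{z'}}\pi(dz')$. Therefore
\[
\E_\vartheta\|m_\vartheta-m_\pi\|^2\le\frac{16\bar\alpha}p\iint e^{2(\ell_z-\ell_{z'})}\pi(dz)\pi(dz').
\]
Now take the expectation in $y$ and use \eqref{eq:lr}, \eqref{eq:lip} and (S3). The risk of $m_\vartheta$ at any $\theta\in\calE_J$ is at most $\sR(J)+16\bar\alpha\sqrt{C_K/p}$.

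\head{Part (b).}
Draw $\vartheta$ as in (a). By exchangeability, the mean Bayes risk of the uniform prior on $\vartheta$ equals $\E\|m_\vartheta(y)-\vartheta_1\|^2$, where $y$ is generated from $\vartheta_1$.

Let $m'$ be the rule \eqref{eq:m} formed from $\vartheta_2,\dots,\vartheta_p$. These points are independent of $(\vartheta_1,y)$, so $\E\|m'(y)-\vartheta_1\|^2\ge\sR(J)$. By the inequality between arithmetic and harmonic means,
\[
\|m_\vartheta-m'\|\le\frac{2\sqrt{\bar\alpha}\,e^{\ell_{\vartheta_1}}}{\sum_{i\ge2}e^{\ell_{\vartheta_i}}}\le\frac{2\sqrt{\bar\alpha}}{(p-1)^2}\sum_{i\ge2}e^{\ell_{\vartheta_1}-\ell_{\vartheta_i}} .
\]
By \eqref{eq:lr} and \eqref{eq:lip}, the mean Bayes risk is at least $\sR(J)-8\bar\alpha C_K/(p-1)$. Some realization of $\vartheta$ attains this bound.

Since $\bar\alpha=7K\sR_M$ and $K\le K_2$, a large $p=p(\delta,\beta)$ makes both error terms at most $\delta\sR_M$. \qed

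\section{Perturbation of the normal operator}\label{app:pert}
\begin{proof}[Proof of Lemma \ref{lem:transfer}]
We use the L\"owner--Heinz theorem \cite[Chapter V]{Bhatia}: $0\le X\le Y$ implies $X^s\le Y^s$ for $0<s\le1$.

In case (a), the hypothesis gives $T\le(1+\epsilon)\hT+\zeta$. Hence
\[
T^\beta\le\big((1+\epsilon)\hT+\zeta\big)^\beta\le(1+\epsilon)\hT^\beta+\zeta^\beta .
\]

In case (b), put $\Delta=\|\hT-T\|_{\HS}$. If $\beta\le2$, apply the same theorem to $T\le\hT+\Delta$ and $\hT\le T+\Delta$. This gives $\|T^{\beta/2}-\hT^{\beta/2}\|\le\Delta^{\beta/2}$. If $\beta>2$, the function $f(z)=z^{\beta/2}$ is Lipschitz on $[0,2t+1]$. Expanding in eigenbases of the two operators gives $\|f(T)-f(\hT)\|_{\HS}\le\mathrm{Lip}(f)\Delta$. In both cases, for all $z\in H$,
\[
\|T^{\beta/2}z\|^2\le(1+\epsilon)\|\hT^{\beta/2}z\|^2+C\epsilon^{-1}\Delta^{\min(2,\beta)}\|z\|^2 .
\]

For \eqref{eq:diag}, write $\phi=T^{\beta/2}h$ with $\|h\|\le L$. Then $\ip{D\phi,\phi}\le L^2\|D^{1/2}T^\beta D^{1/2}\|$, and we apply \eqref{eq:power}.
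\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pert}]
Let $T_\tau=\E\hT$. By \eqref{eq:kurt}, \eqref{eq:mom} and $\P(S>\tau)\le\kappa t^2/\tau^2$,
\begin{equation}\label{eq:bias}
0\le T-T_\tau\le\frac{\kappa t}\tau\,T,\qquad \|T-T_\tau\|_{\HS}\le\E[S\one_{\{S>\tau\}}]\le\frac{\kappa t^2}\tau .
\end{equation}

\head{Case $\beta\le1$.}
Choose $0<\gamma<\beta^2/20$. We use the matrix Bernstein inequality \cite[Theorem 7.7.1]{Tropp}. It states that if $Z_m$ are independent centered symmetric matrices with $\|Z_m\|\le b$ and $\sum_m\E Z_m^2\le V$, then for $z\ge\|V\|^{1/2}+b/3$,
\[
\P\Big(\Big\|\sum_mZ_m\Big\|\ge z\Big)\le8\,\frac{\mathrm{Tr}\,V}{\|V\|}\exp\Big(-\frac{z^2/2}{\|V\|+bz/3}\Big).
\]

Put $\zeta=\epsilon^{3/\beta}\lo$ and $W=(T+\zeta)^{-1/2}$. The operators $X_m=\one_{\{S_m\le\tau\}}WA_m^*A_mW$ satisfy $0\le X_m\le b:=\tau/\zeta$. For $Z_m=X_m-\E X_m$ we may take $V=Mb\,WTW$. For large $M$, we have $Mb/2\le\|V\|\le Mb$ and $\mathrm{Tr}\,V/\|V\|\le2t/\zeta$.

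The same bounds hold after compression to $\mathrm{span}(\psi_1,\dots,\psi_N)$. Apply the inequality there with $z=M\epsilon/8$, and let $N\to\infty$. Since $M\lo=\tau^2$, we obtain
\[
\P\big(\|W(\hT-T_\tau)W\|>\epsilon/8\big)\le\frac{16t}\zeta\exp\Big(-\frac{\tau\epsilon^{2+3/\beta}}{200}\Big).
\]
Here $\tau\ge M^{\beta/4}$, so $\tau\epsilon^{2+3/\beta}$ is at least a positive power of $M$. This also verifies the condition on $z$ for large $M$.

Let $G$ be the complementary event. For large $M$, $\kappa t/\tau\le\epsilon/8$. So \eqref{eq:bias} gives $\pm(\hT-T)\le\frac\epsilon4(T+\zeta)$ on $G$. This implies \eqref{eq:sandwich}. Lemma \ref{lem:transfer}(a) gives \eqref{eq:power} with $\omega=\zeta^\beta=\epsilon\eta_2^\beta$.

\head{Case $\beta>1$.}
Choose $\gamma>0$ such that
\begin{equation}\label{eq:gamma}
3\gamma<\frac12-\frac1{1+\beta},\qquad 4\gamma<\min\Big(1,\frac\beta2\Big)-\frac\beta{1+\beta}.
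\end{equation}
We use Bernstein's inequality in a Hilbert space \cite[Proposition 2]{CDV}. For independent copies $Z_m$ of $Z$, with $\|Z\|\le b$ and $\E\|Z\|^2\le s^2$, it states that
\[
\Big\|\frac1M\sum_mZ_m-\E Z\Big\|\le2z\Big(\frac{2b}M+\frac s{\sqrt M}\Big)\quad\text{with probability at least }1-2e^{-z}.
\]
Apply it in the Hilbert--Schmidt norm to $Z=\one_{\{S\le\tau\}}A^*A$, with $b=\sqrt M$, $s^2=\kappa t^2$ and $z=\log^2M$. With \eqref{eq:bias}, this shows that
\[
G=\{\|\hT-T\|_{\HS}\le M^{-1/2}\log^3M\}
\]
has probability at least $1-2e^{-\log^2M}$ for large $M$. The first inequality in \eqref{eq:gamma} gives \eqref{eq:sandwich}. The second, with Lemma \ref{lem:transfer}(b), gives \eqref{eq:power} with $\omega=\epsilon^3\lo^\beta=\epsilon\eta_2^\beta$.

\head{Proof of \eqref{eq:leak}.}
We have $(\lambda_k-\hT)\Pi\psi_k=\Pi(T-\hT)\psi_k$, and $\lambda_k-\hT\ge\lambda_k/2$ on the range of $\Pi$. Hence
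\[
\|\Pi\psi_k\|\le\frac2{\lambda_k}\big(\|(\hT-T_\tau)\psi_k\|+\|\Pi(T-T_\tau)\psi_k\|\big).
\]
For the first term,
\[
\E\|(\hT-T_\tau)\psi_k\|^2\le M^{-1}\E[S\|A\psi_k\|^2]\le\kappa t\lambda_k/M .
\]
For the second, \eqref{eq:sandwich} gives $\|\Pi T\Pi\|\le3\lo$ on $G$. Apply Cauchy--Schwarz to the nonnegative form $T-T_\tau$ and use \eqref{eq:bias}. This yields
\[
\|\Pi(T-T_\tau)\psi_k\|^2\le3(\kappa t/\tau)^2\lo\lambda_k\le C\lambda_k/M,
\]
because $\tau^2\ge M\lo$ in both cases. Combining the two terms proves \eqref{eq:leak}.
\end{proof}

\section{Proof of Lemma \ref{lem:block} (one block)}\label{app:block}
Drop the subscript $B$. Put $z=y-\theta$, $b=\|\theta\|^2$ and $D=\sqrt{x\bar vU}$. Then $U-V\le4D$. Also $U\le5xV$, so $24D\le54x\sqrt{\bar vV}$.

By \cite[Lemma 1]{LM}, each of the two inequalities
\[
V-2\sqrt{x\bar vV}\le\|z\|^2\le V+2\sqrt{x\bar vV}+2x\bar v
\]
fails with probability at most $e^{-x}$. Adding the Gaussian tail bound, we have with probability at least $1-4e^{-x}$
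\[
U-6D\le\|z\|^2\le U,\qquad |\ip{\theta,z}|\le\sqrt{2x\bar vb}.
\]
On this event,
\[
\|\widehat\theta\|=(\|y\|-U/\|y\|)_+\le2(\|y\|-\sqrt U)_+\le2\sqrt b,
\]
which proves the first claim. For the second, the minimum over $w$ equals $bV/(b+V)$. It therefore suffices to bound the loss by $bV/(b+V)+24D$.

If $\|y\|^2\le U$, then $\widehat\theta=0$ and $\sqrt b\le2\sqrt U$. The loss is
\[
b=\|y\|^2-\|z\|^2-2\ip{\theta,z}\le(6+4\sqrt2)D .
\]

If $\|y\|^2>U$, then $\sqrt b\le2\|y\|$, so $\ip{y,z}\ge U-6D-2\sqrt{2x\bar v}\,\|y\|$. The loss is
\[
\Big\|z-\frac{Uy}{\|y\|^2}\Big\|^2\le U-\frac{U^2}{\|y\|^2}+(12+4\sqrt2)D .
\]
Finally, $\|y\|^2\le b+U+2\sqrt{2x\bar vb}$ and $b+U\ge2\sqrt{bU}$. Hence
\[
U-\frac{U^2}{\|y\|^2}\le\frac{bU}{b+U}+\frac{2U^2\sqrt{2x\bar vb}}{(b+U)^2}\le\frac{bV}{b+V}+(4+\sqrt2)D .
\]
Since $16+5\sqrt2<24$, the proof is complete. \qed

\section{Proof of Lemma \ref{lem:vt} (a smooth prior)}\label{app:vt}
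Set to zero the coordinates with $s_k=0$, and drop them from $I$. Let $g$ be the density of independent $N(0,(1-\delta)s_k)$ variables, and put $F(\theta)=\sum_I\theta_k^2/\alpha_k'$. Under $g$, the variable $F$ has mean at most $1-\delta$ and variance at most $2\delta^3$.

Choose a smooth $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1-\delta/2]$, vanishes on $[1,\infty)$, and satisfies $|\chi'|\le4/\delta$. Let
\[
q=Z^{-1}g\,\chi(F)^2,\qquad Z=\int g\,\chi(F)^2 .
\]
This density has the required support, and Chebyshev's inequality gives $Z\ge1-8\delta$. Its Fisher information in coordinate $k$ is
\begin{align*}
\mathcal I_k=4\int(\partial_k\sqrt q)^2
&=\frac4Z\int g\,\theta_k^2\Big(\frac{2\chi'(F)}{\alpha_k'}-\frac{\chi(F)}{2(1-\delta)s_k}\Big)^2\\
&\le\frac{(1+16\delta^2)^2}{(1-8\delta)(1-\delta)s_k}.
\end{align*}

The van Trees inequality \cite{GL} states that, for a smooth compactly supported prior, the mean squared error for $\theta_k$ is at least $1/(\mathcal I_k+\mathcal J_k)$. Here $\mathcal J_k$ is the Fisher information of the data for $\theta_k$, averaged over the prior. Given the inputs, the model is a Gaussian shift with $\mathcal J_k=\sigma^{-2}\sum_m\|A_m\psi_k\|^2$, and $\E\mathcal J_k=1/v_k$. Jensen's inequality over the inputs gives
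\[
\E(\widehat\theta_k-\theta_k)^2\ge\frac1{\mathcal I_k+1/v_k}\ge(1-C_1\delta)\frac{s_kv_k}{s_k+v_k}.
\]
Summing over $k$ proves the lemma. \qed

\section{Proof of Corollary \ref{cor:const}}
By Theorem \ref{thm:main}(i), it suffices to evaluate $\sR_M$. By (S1), removing finitely many coordinates changes $\sR_M$ by $O(1/M)=o(\sR_M)$. Multiplying the remaining eigenvalues by factors close to one changes it by a factor close to one. We may therefore assume that the eigenvalues equal their asymptotic expressions.

\head{Polynomial decay.}
Write $\mu^2=L^2a^\beta N^{-2s}$ in (S2), so that $w_k=(1-(k/N)^s)_+$. The constraint on $\mu$ reads $\sum_kv_kw_k(1-w_k)=\mu^2$, and it forces $N\to\infty$. Approximating the sums by integrals gives
\[
\frac{\sigma^2}{Ma}\,\frac{sN^d}{(d+s)(d+2s)}\sim L^2a^\beta N^{-2s},\qquad
\sP_M=\sum_kw_kv_k\sim\frac{\sigma^2}{Ma}\,\frac{sN^d}{d(d+s)} .
\]
Eliminating $N$ and using \eqref{eq:PR} yields the stated formula.

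\head{Exponential decay.}
Extend the sequence model to all integers and define
\begin{equation}\label{eq:Psi}
\Psi(x)=e^{\frac{\beta x}{1+\beta}}\ \sR\Big(\mathbb Z;\ (L^2a^\beta e^{-r\beta k})_k,\ (\sigma^2a^{-1}e^{rk-x})_k\Big).
\end{equation}
At $x=\log M$, the coordinates $k\le0$ have total variance $O(1/M)$. So (S1) gives $M^{\beta/(1+\beta)}\sR_M=\Psi(\log M)+o(1)$. The function $\Psi$ is finite and continuous by (S1), and positive by \eqref{eq:sign}.

Replacing $(x,k)$ by $(x+r(1+\beta),k+1)$ multiplies both sequences in \eqref{eq:Psi} by $e^{-r\beta}$. By homogeneity, $\Psi$ has period $r(1+\beta)$.

Let $x_0$ be the point at which $\alpha_0=v_0$, and put $x_1=x_0+r(1+\beta)/2$. At $x_0$, the minimax risk in \eqref{eq:Psi} is at least $\frac27\alpha_0$ by \eqref{eq:sign}. At $x_1$, it is at most $\sum_{k\le0}v_k+\alpha_1$. Therefore
\[
\frac{\Psi(x_1)}{\Psi(x_0)}\le\frac72\Big(\frac{e^{-r/2}}{1-e^{-r}}+e^{-r\beta/2}\Big)<1\qquad\text{if }r\min(1,\beta)\ge4 .
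\]
The sequence $\log M$ is dense modulo the period, so $\Psi(\log M)$ does not converge. \qed

\begin{thebibliography}{99}\small
\bibitem{APSS} S. Agapiou, O. Papaspiliopoulos, D. Sanz-Alonso and A. M. Stuart. Importance sampling: intrinsic dimension and computational cost. \emph{Statist. Sci.} 32, 2017.
\bibitem{BL} E. Belitser and B. Levit. On minimax filtering over ellipsoids. \emph{Math. Methods Statist.} 4, 1995.
\bibitem{Bhatia} R. Bhatia. \emph{Matrix Analysis}. Springer, 1997.
\bibitem{BM18} G. Blanchard and N. M\"ucke. Optimal rates for regularization of statistical inverse learning problems. \emph{Found. Comput. Math.} 18, 2018.
\bibitem{BM20} G. Blanchard and N. M\"ucke. Kernel regression, minimax rates and effective dimensionality: beyond the regular case. arXiv:1611.03979.
\bibitem{BrownLow} L. D. Brown and M. G. Low. A constrained risk inequality with applications to nonparametric functional estimation. \emph{Ann. Statist.} 24, 1996.
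\bibitem{CDV} A. Caponnetto and E. De Vito. Optimal rates for the regularized least-squares algorithm. \emph{Found. Comput. Math.} 7, 2007.
\bibitem{CGLT} L. Cavalier, Y. Golubev, O. Lepski and A. Tsybakov. Block thresholding and sharp adaptive estimation in severely ill-posed inverse problems. \emph{Theory Probab. Appl.} 48, 2004.
\bibitem{CT} L. Cavalier and A. Tsybakov. Sharp adaptation for inverse problems with random noise. \emph{Probab. Theory Related Fields} 123, 2002.
\bibitem{CS} J. Chen and D. Sanz-Alonso. Optimal multiscale learning of linear operators. arXiv:2606.16913.
\bibitem{CJ} F. Comte and J. Johannes. Adaptive functional linear regression. \emph{Ann. Statist.} 40, 2012.
\bibitem{DLM} D. Donoho, R. Liu and B. MacGibbon. Minimax risk over hyperrectangles, and implications. \emph{Ann. Statist.} 18, 1990.
\bibitem{GL} R. Gill and B. Levit. Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. \emph{Bernoulli} 1, 1995.
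\bibitem{GK} G. Golubev and R. Khasminskii. A statistical approach to some inverse problems for partial differential equations. \emph{Probl. Inf. Transm.} 35, 1999.
\bibitem{Johnstone} I. M. Johnstone. \emph{Gaussian Estimation: Sequence and Wavelet Models}. Book draft, 2019.
\bibitem{LM} B. Laurent and P. Massart. Adaptive estimation of a quadratic functional by model selection. \emph{Ann. Statist.} 28, 2000.
\bibitem{LDZL} W. Lu, J. Ding, H. Zhang and Q. Lin. On the Pinsker bound of inner product kernel regression in large dimensions. arXiv:2409.00915.
\bibitem{Meister} A. Meister. Asymptotic equivalence of functional linear regression and a white noise inverse problem. \emph{Ann. Statist.} 39, 2011.
\bibitem{Ng} A. Y. Ng. Feature selection, $L_1$ vs.\ $L_2$ regularization, and rotational invariance. \emph{Proc. ICML}, 2004.
\bibitem{Nussbaum} M. Nussbaum. Asymptotic equivalence of density estimation and Gaussian white noise. \emph{Ann. Statist.} 24, 1996.
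\bibitem{PWX} R. Pathak, M. J. Wainwright and L. Xiao. Noisy recovery from random linear observations: sharp minimax rates under elliptical constraints. arXiv:2303.12613.
\bibitem{Pinsker} M. S. Pinsker. Optimal filtering of square-integrable signals in Gaussian noise. \emph{Probl. Inf. Transm.} 16, 1980.
\bibitem{Tropp} J. A. Tropp. An introduction to matrix concentration inequalities. \emph{Found. Trends Mach. Learn.} 8, 2015.
\bibitem{Tsybakov} A. Tsybakov. On the best rate of adaptive estimation in some inverse problems. \emph{C. R. Acad. Sci. Paris S\'er. I} 330, 2000.
\bibitem{YY} S. Yan and F. Yao. Functional linear regression from sparse to dense designs: a pooling-ridge method and minimax optimality. arXiv:2608.25468.
\bibitem{ZWL} S. Zhang, X. Wang and F. Lu. Minimax rates for learning kernels in operators. arXiv:2502.20368.
\end{thebibliography}
\end{document}
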